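\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Cat}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The fibering probability of one-relator groups]{The value of the fibering probability for two-generator one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-relator group, algebraic fibering, non-backtracking walk, Spitzer's identity.}
\subjclass[2020]{20P05, 20F65, 60G50}

\begin{abstract}
Dunfield and Thurston showed that a two-generator group with one long random relator fibers over $\Z$ with probability between $0.0006$ and $0.975$, and their experiments suggested a limit of about $0.94$. In this paper we identify the limit. It is given by a formula involving Catalan's constant and the transition probabilities of a two-state Markov chain. We then prove that it lies between $0.9118$ and $0.9295$, and so is smaller than the experimental figure. The main tools are a rearrangement of the relator near its lowest point and a matrix form of Spitzer's identity.
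\end{abstract}

\maketitle

\section{Introduction}

In their study of random $3$-manifolds \cite{DT}, Dunfield and Thurston considered the group
\[ G=\langle a,b \mid R\rangle, \]
where $R$ is chosen uniformly from the cyclically reduced words of length $\ell$ in $a^{\pm1},b^{\pm1}$. The group is said to \emph{fiber} if it has an epimorphism onto $\Z$ with finitely generated kernel. Let $f_\ell$ be the probability that $G$ fibers. They proved \cite[Theorem 6.1]{DT} that for all large $\ell$,
\begin{equation}\label{eq:DT} 0.0006<f_\ell<0.975, \end{equation}
and they reported experiments pointing to a limit of about $0.94$. Thus fibering, unlike most properties of random groups, obeys no zero-one law. Several neighboring models have also been studied:
\begin{enumerate}[label=\Alph*)]
\item If $R$ comes from a random tunnel number one $3$-manifold, in the model of \cite{DT} based on measured laminations, then the probability of fibering tends to $0$.
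\item With one relator and at least three generators, the group embeds in an ascending HNN extension of a finitely generated free group with probability tending to $1$. This is due to Sapir and \v{S}pakulov\'a \cite{SS}.
\item With one relator fewer than generators, the group is free-by-cyclic with probability bounded away from $0$. This is due to Kielak, Kropholler and Wilkes \cite{KKW}.
\end{enumerate}
For $f_\ell$ itself, the best published bounds known to us are \eqref{eq:DT}, which do not even decide whether most of these groups fiber. We have three aims:
\begin{enumerate}
\item To express the limit of $f_\ell$ through the fluctuations of the non-backtracking walk on $\Z^2$.
\item To evaluate in closed form the contribution of the loops of this walk. It is $\frac{8}{27}e^{4\Cat/\pi}$ in every irrational direction, where $\Cat=0.915965\ldots$ is Catalan's constant.
\item To prove that the limit lies between $0.9118$ and $0.9295$.
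\end{enumerate}

\section{Relation between fibering and the non-backtracking walk}

The link between the two is a criterion of Brown \cite[Sections 3 and 4]{Brown}, which is also the starting point of \cite{DT}. Let $\varphi:G\to\Z$ be an epimorphism with $\varphi(a),\varphi(b)\neq0$. For $i\in\Z/\ell\Z$, let $H_i$ be the image under $\varphi$ of the first $i$ letters of $R$. Let $U_-$ be the event that $H$ attains its minimum exactly once, and $U_+$ the event that it attains its maximum exactly once. Brown's criterion says that $\ker\varphi$ is finitely generated if and only if both events occur. Moreover, $G$ is an ascending HNN extension of a finitely generated group, with associated epimorphism $\varphi$ or $-\varphi$, if and only if at least one occurs. Unless both exponent sums of $R$ vanish, the epimorphism $G\to\Z$ is unique up to sign.

Fix $t\in(0,1)$. The \emph{height} of a word is its exponent sum in $a$ plus $t$ times its exponent sum in $b$. We call $a,b$ the \emph{up} letters and $a^{-1},b^{-1}$ the \emph{down} letters. The symbols $x,y$ always denote up letters. The \emph{weight} of a word $\omega$ is $3^{-|\omega|}$, and the weight of a set of words is the sum of their weights.

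A \emph{descent} is a reduced word of negative height whose proper prefixes all have nonnegative height. A \emph{loop} is a reduced word of height zero, possibly empty, whose prefixes all have nonnegative height. A nonempty loop is \emph{prime} if its nonempty proper prefixes have positive height. Define three $2\times2$ matrices, all depending on $t$:
\begin{align*}
P_{yx}&:=\text{weight of the descents not beginning with $y$ and ending with $x^{-1}$},\\
M_{xy}&:=\text{weight of the prime loops beginning with $x$ and ending with $y^{-1}$},\\
\Lambda_{yx}&:=\text{weight of the loops $\lambda$ such that $y^{-1}\lambda x$ is reduced}.
\end{align*}

By \emph{the walk} we mean the Markov chain on the four letters in which each letter is followed by one of the three letters other than its inverse, with probability $1/3$ each. Unless we say otherwise, its first letter is uniform. The exponent sums of its prefixes form the non-backtracking walk on $\Z^2$. The two coordinates of the steps are uncorrelated, and each has variance $1/2$ and autocorrelation $3^{-k}$ at lag $k$. By the invariance principle for finite Markov chains, the diffusively rescaled path converges to standard planar Brownian motion $B$, whatever the first letter.

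In particular the height of the walk is a.s.\ unbounded below. So $P$ is stochastic: it is the transition matrix of the successive letters by which the walk reaches a new lowest height. The one-letter descents give $P_{yx}\geq1/3$. Hence $P$ has a unique stationary distribution $h=(h_a,h_b)^T$, and $h_a,h_b\geq1/3$. Define
\begin{equation}\label{eq:p-def} p(t):=\frac{2h_ah_b}{h^T\Lambda h}. \end{equation}

\begin{theorem}\label{thm:main}
As $\ell\to\infty$, the probability $f_\ell$ converges to
\[ f_\infty=\frac{64}{9\pi}\,e^{8\Cat/\pi}\int_0^1\frac{P_{ab}(t)^2P_{ba}(t)^2}{1+t^2}\,dt, \]
and
\[ 0.9118<f_\infty<0.9295. \]
The probability that $G$ is an ascending HNN extension of a finitely generated group converges to a number between $0.9979$ and $0.9988$.
\end{theorem}

We deduce the theorem from three propositions, which are proved in the next three sections. Let $E_t$ be the event that $R$ has height zero and that its exponent sums do not both vanish. The events $E_t$ are disjoint, and at most $\ell^2$ of them are nonempty. On $E_t$ we take $H_i$ to be the height of the first $i$ letters of $R$, which differs from the earlier definition only by a constant factor.

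\begin{prop}\label{prop:formula}
For every irrational $t\in(0,1)$, we have $p(t)=\frac43e^{4\Cat/\pi}P_{ab}P_{ba}$.
\end{prop}

\begin{prop}\label{prop:limit}
There are numbers $\varepsilon_{t}=\varepsilon_{t,\ell}\geq0$ with $\sum_t\p(E_t)\varepsilon_t\to0$ as $\ell\to\infty$, such that
\[ \p(U_\pm\mid E_t)=p(t)+O(\varepsilon_t),\qquad \p(U_-\cap U_+\mid E_t)=p(t)^2+O(\varepsilon_t). \]
The implied constants are absolute.
\end{prop}

\begin{prop}\label{prop:bounds}
For every irrational $t\in(0,1)$, we have $0.9549<p(t)<0.964102$.
\end{prop}

We also need some elementary facts about loops. Let $J:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:basic}
The matrices $M$ and $\Lambda$ are symmetric, and
\begin{equation}\label{eq:Lambda} \Lambda=\sum_{k\geq0}(JM)^kJ,\qquad 3^{-6}\leq\Lambda_{yx}\leq3. \end{equation}
The function $p$ takes values in $[0,1]$ and is continuous at every irrational $t$.
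\end{lemma}

\begin{proof}
The inverse of a loop is a loop, and the same holds for prime loops. This gives the symmetry. The series comes from the unique factorization of a loop into prime loops, with $J$ recording that $y^{-1}x$ is reduced exactly when $x\neq y$. In particular $\Lambda\geq J$ entrywise, so $p\leq1$. The prime loops $abab^{-1}a^{-2}$ and $baba^{-1}b^{-2}$ give the lower bound on the diagonal entries of $\Lambda$. If $\lambda$ is counted by $\Lambda_{yx}$, then $\lambda a^{-1}$ is a descent not beginning with $y$. This gives the upper bound.

Now let $t'\to t$ with $t$ irrational. For any fixed word, the signs of the heights of its prefixes are eventually the same for $t'$ as for $t$. The descents not beginning with $y$ have total weight $1$ for every $t'$. By Scheff\'e's lemma, these probability distributions converge in total variation. It follows that $P$, and hence $h$, is continuous at $t$. It also follows, by the map $\lambda\mapsto\lambda a^{-1}$, that the long loops have uniformly small weight for $t'$ near $t$. So $\Lambda$ is continuous at $t$ as well.
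\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The word $R$ consists of $\ell$ letters of the walk, conditioned on the last not being the inverse of the first. Given the first $\ell-k$ letters, this event has probability $3/4+O(3^{-k})$. So the rescaled lattice path of $R$ also converges to $B$.

Let $T_\ell$ be the smaller of the absolute values of the two exponent sums of $R$ divided by the larger, with $0/0:=0$. The direction of $B_1$ is uniform, so $T_\ell$ converges in distribution to a variable $T$ with density $4/(\pi(1+t^2))$ on $(0,1)$. For $t\in(0,1)$, the event $\{T_\ell=t\}$ is the disjoint union of four images of $E_t$ under exchanging and inverting the generators. These operations preserve the law of $R$ and the isomorphism type of $G$. By Brown's criterion, Proposition \ref{prop:limit} and Lemma \ref{lem:basic}, the two probabilities in the theorem converge to
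\[ \mathbb{E}\,p(T)^2\qquad\text{and}\qquad 1-\mathbb{E}(1-p(T))^2. \]
It remains to insert Propositions \ref{prop:formula} and \ref{prop:bounds}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The idea of attaching a loop at an extreme point of $R$ is due to Dunfield and Thurston, who use a commutator to obtain the upper bound in \eqref{eq:DT}. Formula \eqref{eq:p-def} accounts for all loops. The long ones cannot be neglected, since together they matter more than the commutator does.
\item Rearranging a path while keeping its increments goes back to Sparre Andersen \cite{SA} and to Bohnenblust and Spitzer \cite{Spitzer}; see \cite{Steele} for an account. The first half of the proof of Lemma \ref{lem:spitzer} is Spitzer's cyclic shift argument in matrix form, similar to the treatment of graph zeta functions by Foata and Zeilberger \cite{FZ}. The second half is the Ihara--Bass formula \cite{Bass} for the square lattice, whose zeta function was studied by Clair \cite{Clair}. Identity \eqref{eq:WH} is an instance of the Wiener--Hopf factorization for Markov additive processes \cite[Chapter XI]{Asm}.
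\item We do not have a closed form for the integral in Theorem \ref{thm:main}. The numerical bounds rest on the small integer arrays in Section \ref{sec:numerical}, and can be checked by hand.
\end{enumerate}
\end{remark}

\section{Evaluation of $p(t)$}

In this section $t$ is irrational, so a word has height zero exactly when both its exponent sums vanish. For $0<u\leq1/3$, let $P(u),M(u),\Lambda(u)$ be defined as before, but with the weight $u^{|\omega|}$. Their entries increase to those of $P,M,\Lambda$ as $u\uparrow1/3$. Although $M$ depends on $t$, one combination of its entries does not.

\begin{lemma}\label{lem:spitzer}
We have
\[ \det(I-JM)=\delta:=\tfrac{8}{27}e^{4\Cat/\pi}=0.951085\ldots. \]
\end{lemma}

\begin{proof}
Let $c_n$ be the number of cyclically reduced words of length $n$ with both exponent sums zero. Let $c_{n,k}$ count those whose height function on $\Z/n\Z$ has exactly $k$ minimum points. If such a word is rotated to begin at a minimum point, it becomes a cyclically reduced product of $k$ prime loops. These products have generating function $\tr (JM(u))^k$. A word with a marked minimum point is the same thing as such a product with a marked position. Hence $kc_{n,k}$ is $n$ times the coefficient of $u^n$ in this trace. Summing over $n$ and $k$ gives, for $u<1/3$,
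\begin{equation}\label{eq:cycle} \sum_{n\geq1}\frac{c_nu^n}{n}=\sum_{k\geq1}\frac{\tr(JM(u))^k}{k}=-\log\det(I-JM(u)). \end{equation}
Here the left side is finite, which forces the nonnegative matrix $JM(u)$ to have spectral radius less than $1$.

Index $4\times4$ matrices by $a,a^{-1},b,b^{-1}$. Let $S$ be the permutation matrix of inversion, let $N:=\one\one^T-S$, and let $Z:=\mathrm{diag}(e^{i\xi},e^{-i\xi},e^{i\theta},e^{-i\theta})$. Write $\langle\cdot\rangle$ for the average over $(\xi,\theta)\in[0,2\pi]^2$. Then $c_n=\langle\tr(NZ)^n\rangle$. Since $(SZ)^2=I$, the matrix $I+uSZ$ has inverse $(I-uSZ)/(1-u^2)$, and its determinant is $(1-u^2)^2$. Put $\gamma:=2\cos\xi+2\cos\theta$. The formula for the determinant of a rank one perturbation gives
\[ \det(I-uNZ)=(1-u^2)^2\Big(1-\frac{u(\gamma-4u)}{1-u^2}\Big)=(1-u^2)(1-u\gamma+3u^2). \]
Combining this with \eqref{eq:cycle}, we obtain
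\[ \det(I-JM(u))=(1-u^2)\exp\big\langle\log(1-u\gamma+3u^2)\big\rangle. \]
Since $1-u\gamma+3u^2\geq u(4-\gamma)$, we may let $u\uparrow1/3$ by dominated convergence. The limit is $\frac89\cdot\frac13\exp\langle\log(4-\gamma)\rangle$. The lemma follows from the classical evaluation $\langle\log(4-\gamma)\rangle=4\Cat/\pi$ (see \cite{Kas}).
\end{proof}

By \eqref{eq:Lambda} and the lemma,
\[ \Lambda=(J-M)^{-1}=\frac1\delta\begin{pmatrix}M_{bb}&1-M_{ab}\\1-M_{ab}&M_{aa}\end{pmatrix}. \]
For $r>0$, define
\begin{equation}\label{eq:kappa} \kappa(r):=\frac12\Big(\frac{M_{aa}}{r}+rM_{bb}\Big)-M_{ab}. \end{equation}
Substituting into \eqref{eq:p-def}, we find that
\begin{equation}\label{eq:p-kappa} p(t)=\frac{\delta}{1+\kappa(h_a/h_b)}. \end{equation}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
For $u<1/3$, let $\Gamma_{yx}(u)$ be the sum of $u^{|\omega|}$ over all words $\omega$ such that $y^{-1}\omega x$ is reduced. Split $\omega$ at the first and the last index in $\{0,\ldots,|\omega|\}$ where the height is lowest. The first part is a product of descents, the middle part is a loop, and the inverse of the last part is a product of descents. Any of the three may be empty. Therefore
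\begin{equation}\label{eq:WH} \Gamma(u)=(I-P(u))^{-1}\Lambda(u)(I-P(u)^T)^{-1}. \end{equation}

On the other hand, $\Gamma_{yx}(u)=\sum_{n\geq0}u^n(N^{n+1})_{y^{-1},x}$. The matrix $N$ has eigenvalue $3$ on the constants, eigenvalue $-1$ on $(1,1,-1,-1)^T$, and eigenvalue $1$ on the vectors which change sign under inversion. With $e:=(1,1)^T$ and $s:=(1,-1)^T$, this gives
\[ \Gamma(u)=\frac{3\,ee^T}{4(1-3u)}-\frac{ss^T}{4(1+u)}-\frac{I}{2(1-u)}, \]
and so
\[ \Gamma(u)^{-1}=\tfrac12(1-u)(1-3u)\,ee^T-\tfrac12(1-u^2)\,ss^T. \]
Inverting \eqref{eq:WH} and letting $u\uparrow1/3$, we obtain
\[ (I-P^T)(J-M)(I-P)=-\tfrac49ss^T. \]
As $P$ is stochastic, $I-P=vs^T$ with $v:=(P_{ab},-P_{ba})^T$. Also $h_a/h_b=P_{ba}/P_{ab}$. Hence
\[ \tfrac49=-v^T(J-M)v=2P_{ab}P_{ba}\big(1+\kappa(h_a/h_b)\big). \]
By \eqref{eq:p-kappa}, $p(t)=\frac92\delta P_{ab}P_{ba}$, which is the stated formula.
\end{proof}

\section{Asymptotic behavior of the extremes}

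We turn to Proposition \ref{prop:limit}. The difficulty is that $t$ is determined by the whole of $R$, so that a local change in $R$ can alter all the heights. We avoid this by using only operations which permute the letters. We will see that the piece of $R$ leading into its minimum can be exchanged with many earlier pieces, and that these obey a law of large numbers. In this section $t\in(0,1)$ may be rational, and all implied constants are absolute.

\subsection{Stems and blocks}

An index $i\geq1$ is a \emph{record} of a word if the prefix of length $i$ is strictly lower than every shorter prefix, including the empty one. It is a \emph{cut} if $i$ and $i+1$ are both records. Thus a cut is a record followed by a down letter. A \emph{stem} is a reduced word which begins with a down letter, has no cuts, and has no prefix lower than the whole word. A \emph{block} is a stem whose last index is a record.

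Splitting at the last record shows that the stems are exactly the reduced products of a block and a loop, and that this factorization is unique. A stem has \emph{class} $(y,j)$ if its block ends with $y^{-1}$, where $j=0$ if its loop is empty and $j=1$ otherwise.

An \emph{$x$-tail} is a descent which begins with $x$ and whose nonempty proper prefixes have positive height. If $\alpha$ is a stem, $\alpha x$ is reduced, and $\tau$ is an $x$-tail, then $\alpha\tau$ is a block. A block has at most one such factorization, since $\alpha$ must be the longest of its lowest proper prefixes. We say that $\alpha\tau$ has \emph{type} $x$, and that it has \emph{label} $(y,j,x)$, where $(y,j)$ is the class of $\alpha$. Some blocks have no type or label. Put $\Lambda^0:=J$ and $\Lambda^1:=\Lambda-J$.

\begin{lemma}\label{lem:blocks}
Each record of the walk is a cut with probability $2/3$, independently of the past. Given that the first letter is down, the cuts divide the walk into i.i.d.\ blocks. Such a block has label $(y,j,x)$ with probability $q_xh_y\Lambda^j_{yx}$, where $q_x\geq1/27$ does not depend on $y$ or $j$.
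\end{lemma}

\begin{proof}
A record is reached by a down letter, and each of the two down letters follows it with probability $1/3$. This proves the first claim. It also shows that the letter after a cut is uniform on the down letters, independently of the past, so the blocks are i.i.d. A given block $\omega$ has probability $\frac12\cdot3^{-(|\omega|-1)}\cdot\frac23$, which is its weight.

Let $h'_x$ be the weight of the blocks ending with $x^{-1}$, so that $h'_a+h'_b=1$. A block is either a single letter, or a reduced product of a block and a descent of length at least two. Hence
\[ h'_x=\tfrac13+\sum_yh'_y\big(P_{yx}-\tfrac13\big)=\sum_yh'_yP_{yx}, \]
and so $h'=h$. The stems $\alpha$ of class $(y,j)$ with $\alpha x$ reduced therefore have weight $h_y\Lambda^j_{yx}$. We take $q_x$ to be the weight of the $x$-tails. The tails $ab^{-1}a^{-1}$ and $ba^{-1}$ show that $q_x\geq1/27$.
\end{proof}

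\subsection{The relator near its minimum}

Let $m:=\lceil\ell^{1/4}\rceil$ and $\eta:=\ell^{-1/16}$. Call a word $R\in E_t$ \emph{separated} if some arc of $\Z/\ell\Z$ contains every minimum point of $H$ and no maximum point. Let $\lambda$ be the subword from the first to the last minimum point of this arc. It is a loop, preceded by some letter $y^{-1}$ and followed by some letter $x$. The \emph{label} of $R$ is $(y,j,x)$, where $j=0$ if $\lambda$ is empty and $j=1$ otherwise. The event $U_-$ occurs exactly when $R$ is separated and $j=0$.

Read a separated word cyclically, starting from the last maximum point before the arc. Suppose that there are at least $m+1$ cuts, and let $c\in\Z/\ell\Z$ be the position of the first of the last $m+1$. The subword from $c$ to the last minimum point is the \emph{window}. It consists of $m$ blocks followed by a stem $\alpha_0$ of class $(y,j)$, and $\alpha_0x$ is reduced.

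Split each block of type $x$ in the window into its stem and its tail. These stems and tails, the other blocks, and $\alpha_0$ are the \emph{pieces} of the window. Each piece has negative height. Let $d$ be the largest height of a prefix of a piece. We call $R$ \emph{good} if it is separated, its window is defined, and
\begin{equation}\label{eq:good} H_c+d<\max H. \end{equation}
A good word is \emph{typical} if the frequency of each of the eight labels among the $m$ blocks of its window is within $\eta$ of the probability in Lemma \ref{lem:blocks}. Define
\[ \varepsilon_t:=\eta+\p(R\text{ is not both good and typical}\mid E_t). \]

\begin{lemma}\label{lem:good}
We have $\sum_t\p(E_t)\varepsilon_t\to0$.
\end{lemma}

\begin{proof}
There are $\tr N^\ell\geq3^\ell$ cyclically reduced words of length $\ell$. So the law of each rotation of $R$ is at most $4/3$ times the law of the first $\ell$ letters of the walk. We apply Lemma \ref{lem:blocks}, Hoeffding's inequality, and a union bound over the $\ell$ rotations and the at most $\ell^2$ values of $t$ with $E_t$ nonempty. Outside an event of probability $O(\ell^3(e^{-2m/3}+e^{-2m\eta^2}))=o(1)$, every rotation has the following properties for every such $t$:
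\begin{enumerate}[label=(\roman*)]
\item If it has more than $3m$ records, then at least $m+1$ of the first $3m$ are cuts.
\item If it begins with a down letter and has at least $m$ cuts, then the label frequencies of its first $m$ blocks are within $\eta$ of their probabilities.
\end{enumerate}

Next let $X_i\in\Z^2$ be the lattice path of $R$. On each $E_t$, we have $H_i=\pm\det(X_i,X_\ell)/|X_\ell|_\infty$. After rescaling, the process $\det(X_i,X_\ell)/|X_\ell|_\infty$ converges in distribution to $\det(B_\sigma-\sigma B_1,B_1)/|B_1|_\infty$, $0\leq\sigma\leq1$. Given $B_1$, this is a positive multiple of a Brownian bridge. On the circle it is a.s.\ nonconstant, with a unique minimum point and a unique maximum point. Put $\rho:=\max H-\min H$. Since $m=o(\sqrt\ell)$, the following holds on $\bigcup_tE_t$ outside an event of probability $o(1)$:
\begin{enumerate}[label=(\roman*),start=3]
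\item We have $\rho>12m$, and there is an arc on which $H\leq\min H+\rho/3$ and which contains every point where $H\leq\min H+4m$.
\end{enumerate}

Suppose that (i)--(iii) hold. Then $R$ is separated. Each record lowers the running minimum by at most $1$, so when $R$ is read from its maximum it has at least $\rho$ records. Apply (i) to the rotation starting at the record which is followed by exactly $3m+1$ others. We find that the window is defined and that $H_c\leq\min H+4m$. Both ends of the window lie in the arc in (iii), and neither the window nor the arc contains a maximum point. So the window lies in the arc. Thus $d\leq\rho/3$, and \eqref{eq:good} holds. Finally, (ii) for the rotation starting at $c$ shows that $R$ is typical.
\end{proof}

\subsection{Rearranging the stems}

Define a probability distribution on labels by
\[ \pi(y,j,x):=\frac{h_y\Lambda^j_{yx}h_x}{h^T\Lambda h}. \]
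It is symmetric in $x$ and $y$, and it gives mass $p(t)$ to $\{j=0\}$. Let $A$ be either $U_+$ or the sure event, and put
\[ \mu(y,j,x):=\p\big(A,\ R\text{ is separated with label }(y,j,x)\mid E_t\big). \]
A dot in place of an argument will denote summation over that argument.

\begin{lemma}\label{lem:exchange}
We have $\mu(y,j,x)=\mu(\cdot,\cdot,x)\,\pi(y,j\mid x)+O(\varepsilon_t)$.
\end{lemma}

\begin{proof}
Let $R\in E_t$ be good, with a label ending in $x$. Let $\alpha_1,\ldots,\alpha_n$ be the stems split off from the blocks of type $x$ in its window. Permute $\alpha_0,\ldots,\alpha_n$ among their $n+1$ places in the sequence of pieces, and call the resulting word $R'$.

Each place is preceded by a down letter and followed by $x$. Each $\alpha_i$ begins with a down letter, and $\alpha_ix$ is reduced. So $R'$ is cyclically reduced. It has the same letters as $R$, so it lies in $E_t$, and $H$ is unchanged outside the window and at its two ends.

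In place of the window, $R'$ again has $m$ blocks followed by a stem. Its height there is therefore never below $\min H$. Since the pieces have negative height, each of them starts at height at most $H_c$. By \eqref{eq:good}, the height there is also strictly below $\max H$. Hence $R'$ is separated, with the same maximum points and the same last minimum point as $R$. The position $c$ is still a cut, and the later cuts are exactly the ends of the $m$ blocks. It follows that the window of $R'$ occupies the same positions, that its pieces are the permuted pieces of $R$, and that $R'$ is good.

These permutations thus partition the good words into orbits. The letter $x$ and the occurrence of $A$ are constant on each orbit. For a uniform word in an orbit, the last stem is a uniform choice from $\alpha_0,\ldots,\alpha_n$, counted with multiplicity. If the orbit contains a typical word, the proportion of these stems having class $(y,j)$ is
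\[ \frac{mq_xh_y\Lambda^j_{yx}+O(m\eta+1)}{mq_x\sum_{y'}h_{y'}\Lambda_{y'x}+O(m\eta+1)}=\pi(y,j\mid x)+O(\eta). \]
Here we used $q_x\sum_{y'}h_{y'}\Lambda_{y'x}\geq1/81$. Given $E_t$, the word $R$ is uniform on $E_t$, and it lies in such an orbit with probability at least $1-\varepsilon_t$. Summing over the orbits proves the lemma.
\end{proof}

The lemma gives one conditional distribution of the label. Reading the relator backwards gives another, and the two together determine the joint distribution.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The map $R\mapsto R^{-1}$ replaces $H_i$ by $H_{-i}$. It preserves $E_t$, $A$ and separation, and it changes the label $(y,j,x)$ to $(x,j,y)$. So Lemma \ref{lem:exchange} also gives
\[ \mu(y,j,x)=\mu(y,\cdot,\cdot)\,\pi(j,x\mid y)+O(\varepsilon_t). \]
Let $\nu(x):=\mu(\cdot,\cdot,x)$. Combining the two identities, we obtain
\[ \nu=\nu K+O(\varepsilon_t),\qquad K(x,x'):=\sum_y\frac{\pi(y,\cdot,x)}{\pi(\cdot,\cdot,x)}\,\frac{\pi(y,\cdot,x')}{\pi(y,\cdot,\cdot)}. \]
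The $2\times2$ stochastic matrix $K$ has stationary distribution $\pi(\cdot,\cdot,x)$. By \eqref{eq:Lambda}, $\pi(y,\cdot,x)\geq3^{-9}$, so every entry of $K$ is at least $3^{-9}$. The total mass of $\nu$ is $\p(A\mid E_t)+O(\varepsilon_t)$. It follows that $\nu(x)=\p(A\mid E_t)\pi(\cdot,\cdot,x)+O(\varepsilon_t)$. Using Lemma \ref{lem:exchange} once more and summing over the labels with $j=0$, we obtain
\[ \p(U_-\cap A\mid E_t)=p(t)\,\p(A\mid E_t)+O(\varepsilon_t). \]

Taking $A$ to be the sure event gives the claim for $U_-$. Replacing every letter by its inverse preserves $E_t$ and exchanges $U_-$ with $U_+$, which gives the claim for $U_+$. Taking $A=U_+$ then gives the claim for $U_-\cap U_+$. The required bound on $\varepsilon_t$ is Lemma \ref{lem:good}.
\end{proof}

\section{Numerical bounds}\label{sec:numerical}

Let $t$ again be irrational. By \eqref{eq:p-kappa}, we need to bound $\kappa(h_a/h_b)$. We first note that
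\begin{equation}\label{eq:r} 1\leq h_a/h_b\leq2. \end{equation}
The upper bound holds because $h_b\geq1/3$. For the lower bound, recall from the proof of Lemma \ref{lem:blocks} that $h_x$ is the weight of the blocks ending with $x^{-1}$. No block ends with $ab^{-1}$, since this word has positive height. So changing a final $b^{-1}$ to $a^{-1}$ maps blocks injectively to blocks of the same length.

\subsection{An electrical network}

The series defining $M$ converge slowly, so we use the Dirichlet and Thomson principles (see \cite[Chapter 2]{LP}) in place of enumeration. Let $V:=\{z\in\Z^2:z_1+tz_2>0\}$. For a function $\psi$ on $V$, extended by zero to $\Z^2$, put
\[ \mc{D}(\psi):=\sum_{zz'}c_{zz'}(\psi(z)-\psi(z'))^2. \]
The sum is over the lattice edges meeting $V$. The conductance $c_{zz'}$ is $1$ if both ends lie in $V$, and $2/3$ if only one does. The \emph{energy} of a flow $\vartheta$ on the lattice edges is $\sum_{zz'}\vartheta_{zz'}^2/c_{zz'}$, summed over the same edges. Let $g_r$ be the function equal to $1$ at $(1,0)$, to $-r$ at $(0,1)$, and to $0$ elsewhere. Define $Q(r)$ by
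\begin{equation}\label{eq:Q} \kappa(r)=\frac{4}{27r}\Big(Q(r)-\frac38(1+r^2)\Big). \end{equation}

\begin{lemma}\label{lem:network}
For every finitely supported $\psi$ on $V$, we have $Q(r)\geq2(g_r,\psi)-\mc{D}(\psi)$. Also, $Q(r)$ is at most the energy of any finitely supported flow whose divergence on $V$ is $g_r$.
\end{lemma}

\begin{proof}
Let $A_n(z,z')$ be the number of non-backtracking paths of length $n$ in $V$ from $z$ to $z'$. Let $D$ be the diagonal matrix of the degrees $D_z$ in the graph induced on $V$. Then $A_2=A_1^2-D$, and $A_{n+1}=A_1A_n-(D-I)A_{n-1}$ for $n\geq2$. Also $\|A_n\|\leq4\cdot3^{n-1}$ on $\ell^2(V)$. Hence for $u<1/3$,
\[ \sum_{n\geq0}u^nA_n=\frac{1-u^2}{u}L_u^{-1},\qquad L_u:=\frac1u\big(I-uA_1+u^2(D-I)\big). \]

Deleting the first and last letters of a prime loop leaves a non-backtracking path in $V$ of positive length, with both ends in $\{(1,0),(0,1)\}$. This correspondence is a bijection. So the restriction of $\sum_n3^{-n}A_n$ to these two points is $I+9M$. Comparing with \eqref{eq:kappa} and \eqref{eq:Q}, we find that $Q(r)=\lim_{u\uparrow1/3}(g_r,L_u^{-1}g_r)$.

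Expanding the quadratic form gives
\[ (\psi,L_u\psi)=\mc{D}(\psi)+\sum_{z\in V}\Big(\big(\tfrac13-u\big)(4-D_z)+\frac{(1-u)(1-3u)}{u}\Big)\psi(z)^2. \]
This is at least $\mc{D}(\psi)$, and it tends to $\mc{D}(\psi)$ as $u\uparrow1/3$. Now
\[ (g_r,L_u^{-1}g_r)=\sup_\psi\big(2(g_r,\psi)-(\psi,L_u\psi)\big), \]
which gives the first claim. If $\vartheta$ has divergence $g_r$ on $V$, then $(g_r,\psi)=\sum_{zz'}\vartheta_{zz'}(\psi(z)-\psi(z'))$. Completing the square on each edge shows that $2(g_r,\psi)-\mc{D}(\psi)$ is at most the energy of $\vartheta$. This gives the second claim.
\end{proof}

\subsection{Test functions and flows}

The same choices will serve for every $t$. Let
\[ V_+:=\{z\neq0:z_1\geq0,\ z_1+z_2\geq0\},\qquad V_-:=\{z:z_1\leq0,\ z_1+z_2\leq0\}. \]
Since $z_1+tz_2=(1-t)z_1+t(z_1+z_2)$, the set $V$ contains $V_+$ and is disjoint from $V_-$.

\begin{lemma}\label{lem:lower}
For every $r>0$, we have $\kappa(r)>-0.0135$.
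\end{lemma}

\begin{proof}
For $\psi$ supported in $V_+$ we have $\mc{D}(\psi)\leq\mc{D}'(\psi)$, where $\mc{D}'$ has conductance $2/3$ on the edges joining $V_+$ to $V_-$ and conductance $1$ on all other edges. Define $\psi_1,\psi_2$ by the following arrays, and by zero elsewhere. The columns are $z_1=0,1,2,3$, and the rows from the top are $z_2=3,2,1,0,-1$.
\[ 100\,\psi_1=\begin{pmatrix}1&2&0&0\\3&6&4&0\\5&15&9&4\\0&39&16&6\\0&13&8&3\end{pmatrix},\qquad
100\,\psi_2=\begin{pmatrix}4&3&0&0\\13&8&3&0\\38&14&6&2\\0&5&3&1\\0&2&1&0\end{pmatrix}. \]
Four edges of conductance $2/3$ meet the supports: two at $(0,1)$, one at $(1,0)$, and one at $(1,-1)$. Summing over the edges gives
\[ 10^4\,\mc{D}'(\psi_1-r\psi_2)=3892-\tfrac{2716}{3}r+\tfrac{11381}{3}r^2. \]
Also $2(g_r,\psi_1-r\psi_2)=0.78-0.2r+0.76r^2$. By Lemma \ref{lem:network},
\[ Q(r)\geq0.3908-0.1095r+0.3806r^2. \]
By \eqref{eq:Q} and the arithmetic-geometric mean inequality,
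\[ \kappa(r)\geq\frac4{27}\Big(\frac{0.0158}{r}+0.0056r-0.1095\Big)\geq\frac{4}{27}(0.0188-0.1095)>-0.0135.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:upper}
For $1\leq r\leq2$, we have $\kappa(r)<-0.004$.
\end{lemma}

\begin{proof}
The function $\kappa$ is convex, so it is enough to treat $r=1$ and $r=2$. Send one unit of flow along the edge from $(1,0)$ to the origin, and $r$ units along the edge from the origin to $(0,1)$. Add a counterclockwise circulation $\chi_r(z)$ around the unit square with lower left corner $z$, for each $z$. The result has divergence $g_r$ on $V$. We define $\chi_r$ by the following arrays, and by zero elsewhere. The columns are $z_1=-2,\ldots,2$, and the rows from the top are $z_2=2,\ldots,-2$.
\[ 100\,\chi_1=\begin{pmatrix}-1&-1&4&4&2\\-4&-7&14&9&4\\0&-28&51&16&5\\0&0&-22&-2&1\\0&0&-8&-3&0\end{pmatrix}, \]
\[ 100\,\chi_2=\begin{pmatrix}-5&-7&4&5&3\\-14&-23&17&13&6\\0&-75&73&25&9\\0&0&-10&5&3\\0&0&-3&0&0\end{pmatrix}. \]
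The flow from the origin to $(1,0)$ is then $\chi_r(0,0)-\chi_r(0,-1)-1$, and the flow from the origin to $(0,1)$ is $\chi_r(-1,0)-\chi_r(0,0)+r$. On every other edge it is the difference of the values of $\chi_r$ on the two adjacent squares.

Edges with both ends in $V_-$ contribute nothing to the energy. Let $\Sigma_1$ be the sum of the squared flows over the edges with both ends in $V_+$. Let $\Sigma_2$ be the sum over the edges of neither kind. The energy is at most $\Sigma_1+\frac32\Sigma_2$, and the arrays give
\[ \begin{array}{c|ccc}
r&10^4\,\Sigma_1&10^4\,\Sigma_2&\Sigma_1+\frac32\Sigma_2\\ \hline
1&4256&1962&0.71990\\
2&8766&6285&1.81935
\end{array} \]
By Lemma \ref{lem:network} and \eqref{eq:Q}, we have $\kappa(1)\leq\frac4{27}(0.7199-0.75)$ and $\kappa(2)\leq\frac2{27}(1.81935-1.875)$. Both numbers are less than $-0.004$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
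By \eqref{eq:p-kappa}, \eqref{eq:r} and Lemmas \ref{lem:lower} and \ref{lem:upper},
\[ 0.9549<\frac{\delta}{0.996}<p(t)<\frac{\delta}{0.9865}<0.964102.\qedhere \]
\end{proof}

\begin{remark}
The prime loops of length at most six contribute $4\cdot3^{-6}$ to $M_{aa}$, $2\cdot3^{-6}$ to $M_{bb}$, and $3^{-4}+2\cdot3^{-6}$ to $M_{ab}$. We expect the longer loops to cancel almost entirely in $\kappa(h_a/h_b)$, their effect having been absorbed in $\delta$. Ignoring them gives $f_\infty\approx0.925$. This last figure is only a heuristic estimate.
\end{remark}

\end{document}
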